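# A short proof of Koszul self-duality for dihedral Soergel modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sauerwein proved that the endomorphism algebra of the Soergel modules of a finite dihedral group is Koszul and Koszul self-dual. We give a short elementary proof. The Soergel modules are quotients of the ring $\mathbb R+T\mathbb C[T]$, and the maps between them have a basis of monomials. Koszulity follows from two short exact sequences, and self-duality from one identity in $\mathbb C\otimes_{\mathbb R}\mathbb C$.

## 1. Introduction

Let $W=\langle s,t\rangle$ be the dihedral group of order $2m$, where $m\ge2$, with length function $\ell$, identity $e$ and longest element $w_0$. There are two elements of each length $0<k<m$. In the Bruhat order, $z<x$ if and only if $\ell(z)<\ell(x)$.

Let $R$ be the ring of real polynomial functions on the geometric representation, with linear forms in degree $2$. We write $M(n)_j=M_{j+n}$, and $\operatorname{Hom}$ means maps of all degrees. Put $B_s=R\otimes_{R^s}R(1)$, and likewise for $t$. Let $B_x$, for $x\in W$, be the indecomposable Soergel bimodules, and set
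$$\mathcal A=\operatorname{End}\Big(\bigoplus_{x\in W}B_x\Big)\otimes_R\mathbb R .$$

A graded module is *linear* if it has a graded projective resolution whose $j$-th term is generated in degree $j$. A non-negatively graded algebra $A$ is *Koszul* if $A_0$ is semisimple and is linear as an $A$-module. We write $E(A)=\operatorname{Ext}^\bullet_A(A_0,A_0)$, and $A^!$ for the quadratic dual.

**Theorem.** *The algebra $\mathcal A$ is Koszul, and $\mathcal A\cong E(\mathcal A)\cong\mathcal A^!$ as graded $\mathbb R$-algebras.*

### Previous proofs

For Weyl groups, Koszul self-duality is due to Soergel [So90] and Beilinson–Ginzburg–Soergel [BGS], using geometry.

Sauerwein [Sau] proved the theorem for all $m\geq3$. He uses the diagrammatic Soergel calculus, Jones–Wenzl projectors, light leaves and Kazhdan–Lusztig combinatorics to present $\mathcal A$ by thirteen families of relations. He deduces Koszulity from the Ágoston–Dlab–Lukács theorem on quasi-hereditary algebras. For self-duality he tabulates the orthogonal relations and matches them with the original ones.

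Makisumi [Ma] extended the theorem to all finite Coxeter groups, using sheaves on moment graphs, mixed derived categories, monodromy, wall-crossing functors and Soergel's conjecture. Riche and Vay [RV] constructed Koszul duality for general Coxeter groups using free-monodromic tilting objects.

### What is new

The contribution is a new proof of the dihedral theorem. It uses none of the tools just listed, and it never writes down a list of relations for $\mathcal A$ or $\mathcal A^!$. It rests on two observations:

1. The Bruhat order is a divisibility order among monomials in $\mathbb C[T]$, and common divisors give a basis of $\mathcal A$ (Lemma 2).
2. Self-duality reduces to the vanishing of one tensor, which can be checked by a single calculation (Lemma 3).

Several ideas are borrowed. The cyclicity of indecomposable dihedral Soergel bimodules goes back to Soergel [So07, §4]; we prove the form we need. Sartori [Sar] computed maps between cyclic Soergel modules in type A through their annihilators. Section 3 is in the spirit of Koszul filtrations [CTV, Pi], and its modules $\Delta_x$ and first exact sequence also occur in [Sau]. As in [Sau], the self-duality sends $x$ to $x^{-1}w_0$ and rescales arrows.

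### What is quoted

We use three foundational facts, all of which are also inputs to [Sau]. Write $\overline B=B\otimes_R\mathbb R$.

**(S1)** [So07, Satz 6.14]. The graded bimodules $B_x$ are indecomposable and pairwise non-isomorphic. If $s_1\cdots s_k$ is a reduced word for $x$, then $B_x$ is a direct summand of $B_{s_1}\otimes_R\cdots\otimes_RB_{s_k}$.

**(S2)** (Soergel; proof published in [Ri, §1].) For Soergel bimodules $B,B'$ of a finite Coxeter group, the natural map $\operatorname{Hom}(B,B')\otimes_R\mathbb R\to\operatorname{Hom}_R(\overline B,\overline{B'})$ is an isomorphism.

**(K)** [BGS, Corollary 2.3.3 and Theorem 2.10.1]. Let $A$ be a finite-dimensional Koszul algebra with $A_0=\mathbb R^n$, and let $Q$ be its quiver, whose arrows form a basis of $A_1$. Let $\mathbb RQ_2$ have the paths of length two as an orthonormal basis, and put $N=\ker(\mathbb RQ_2\to A_2)$. Then
$$A=\mathbb RQ/(N),\qquad E(A)\cong(A^!)^{\mathrm{op}}\cong\mathbb RQ/(N^\perp).$$

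## 2. A monomial basis of $\mathcal A$

Put $\theta=\pi/(2m)$ and $\zeta=\cos\theta+i\sin\theta$. Choose orthonormal coordinates $X,Y$ in which $s$ and $t$ are the reflections in the lines at angles $\theta$ and $-\theta$. Then $R^s=\mathbb R[a,q]$ and $R^t=\mathbb R[b,q]$, where
$$a=X\cos\theta+Y\sin\theta,\qquad b=X\cos\theta-Y\sin\theta,\qquad q=X^2+Y^2 .$$
The substitution $X\mapsto T$, $Y\mapsto iT$ identifies $R/(q)$ with
$$D=\mathbb R+T\,\mathbb C[T].$$
In $D$ we have $a=\zeta T$ and $b=\zeta^{-1}T$. Hence
$$a^k/b^k\in\mathbb C\setminus\mathbb R\quad(0<k<m),\qquad a^m=-b^m=iT^m. \tag{1}$$

For $0<\ell(x)<m$, let $\sigma(x)$ be $1$ or $-1$ according as the reduced word of $x$ begins with $s$ or $t$. Put $\sigma(e)=\sigma(w_0)=1$. Define
$$f_e=i,\qquad f_x=(\zeta^{\sigma(x)}T)^{\ell(x)}\quad(x\ne e).$$
Thus for $x\neq e$ the monomial $f_x$ is a power of $a$ or of $b$. By (1),
$$z\le x\iff f_x/f_z\in D. \tag{2}$$
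Finally, put
$$I_x=D\cap f_xD,\qquad M_x=(D/I_x)(\ell(x)).$$
Explicitly, $I_e=T\mathbb C[T]$, so $M_e=\mathbb R$. For $x\ne e$ we have $I_x=f_xD=\mathbb Rf_x+T^{\ell(x)+1}\mathbb C[T]$.

**Lemma 1.** *For every $x\in W$, the graded $R$-modules $\overline{B_x}$ and $M_x$ are isomorphic.*

*Proof.* For a graded $D$-module $M$ we have $B_t\otimes_RM=D\otimes_{\mathbb R[b]}M(1)$. In particular, $B_t\otimes_RM_e=M_t$.

Let $x$ begin with $s$ and have length $0<k<m$. Put $h=a^k/b^{k-1}\in\mathbb CT$. By (1), $h/b$ is not real, so
$$D=\mathbb R[b]\oplus\mathbb R[b]\,h,\qquad I_x=\mathbb R[b]\,b^{k+1}\oplus\mathbb R[b]\,b^{k-1}h .$$
Therefore
$$B_t\otimes_RM_x\cong(D/b^{k+1}D)(k+1)\ \oplus\ (D/b^{k-1}D)(k-1).$$
The first summand is $M_{tx}$. The second is zero if $k=1$. Otherwise it is $M_y$, where $y$ has length $k-1$ and begins with $t$.

The same holds with $s$ and $t$ exchanged. By induction, if $s_1\cdots s_k$ is a reduced word for $x$, then $B_{s_1}\otimes_R\cdots\otimes_RB_{s_k}\otimes_R\mathbb R$ is a direct sum of $M_x$ and of modules $M_y$ with $y<x$ beginning with $s_1$. These summands are graded cyclic modules, hence indecomposable.

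By (S2), degree-zero maps between the modules $\overline{B_x}$ lift to the bimodules. The degree-zero endomorphism ring of $B_x$ is finite-dimensional and local, and that of $\overline{B_x}$ is a nonzero quotient of it. So $\overline{B_x}$ is indecomposable, and every lift of its identity is invertible. Lifting an isomorphism and its inverse, we see that $\overline{B_x}\cong\overline{B_y}$ forces $B_x\cong B_y$, hence $x=y$.

By (S1) and Krull–Schmidt, $\overline{B_x}$ is isomorphic to $M_x$ or to some $M_y$ with $y<x$. The second case is impossible, since $M_y\cong\overline{B_y}$ by induction. ∎

By (S2), we now have $\mathcal A=\operatorname{End}_D\big(\bigoplus_xM_x\big)$.

**Lemma 2.** *For $z\le x,y$, multiplication by $f_y/f_z$ defines a map*
$$[y,z,x]\colon M_x\to M_y$$
*of degree $\ell(x)+\ell(y)-2\ell(z)$. These maps form a basis of $\operatorname{Hom}_D(M_x,M_y)$.*

*Proof.* The elements $v_z=f_y/f_z$, for $z\le y$, form a basis of $M_y$. This is clear for $y=e$. For $y\neq e$:

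- $v_y=1$ spans the constants;
- for $0<n<\ell(y)$, the two $v_z$ with $\ell(z)=n$ form a real basis of $\mathbb CT^{\ell(y)-n}$, by (1);
- $v_e=-if_y$ spans $\mathbb CT^{\ell(y)}/\mathbb Rf_y$.

Evaluation at $1$ identifies $\operatorname{Hom}_D(M_x,M_y)$ with the graded subspace of $M_y$ killed by $I_x$. If $z\le x,y$, then $v_zI_x\subseteq D\cap f_y(f_x/f_z)D\subseteq I_y$ by (2). So $v_z$ defines a map, and this map has the stated degree.

Conversely, let $g\in D$ be a nonzero monomial of $T$-degree $\ell(y)-n$, with $n\geq0$ and $gI_x\subseteq I_y$. Its class is a combination of the $v_z$ with $\ell(z)=n$. If $n=0$ or $n<\ell(x)$, all these $z$ satisfy $z\le x$, as required.

Suppose instead that $n\ge\max(1,\ell(x))$. Then $x\ne e$, since $gI_e$ contains $\mathbb CT^{\ell(y)}$. So $gf_x\in I_y$. As $gf_x$ has $T$-degree at most $\ell(y)$, it is a nonzero real multiple of $f_y$. By (2), $x\le y$, and $g\in\mathbb Rv_x$. ∎

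Thus $\mathcal A$ is finite-dimensional and non-negatively graded, with $\mathcal A_0=\mathbb R^W$. The space $\mathcal A_1$ has one basis element $x\to p$ for each ordered pair with $|\ell(x)-\ell(p)|=1$. Let $Q$ be the quiver with these arrows. They act as follows:
$$x\to p\ \text{ is multiplication by }\ \begin{cases}1&\text{if }p<x,\\ f_p/f_x&\text{if }p>x.\end{cases} \tag{3}$$

## 3. Koszulity

We use two elementary facts about linear modules.

**(a)** An extension of linear modules is linear, by the horseshoe lemma.

**(b)** If $K\subseteq P$ and both $P$ and $K(1)$ are linear, then $P/K$ is linear. Indeed, the mapping cone of the resolutions of $K$ and $P$ has its $j$-th term generated in degree $j$.

Let $P_x=\bigoplus_y\operatorname{Hom}(M_x,M_y)$. This is a projective left $\mathcal A$-module with basis $\{[y,z,x]: z\le x,y\}$. Let $L_x$ be its simple quotient in degree zero. We must show that every $L_x$ is linear.

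**Step 1.** If $x$ covers $p$, precomposition with $x\to p$ sends $[y,z,p]$ to $[y,z,x]$. It therefore embeds $P_p(-1)$ in $P_x$ as the span of the basis elements with $z\le p$. The sum $K_x$ of these submodules is the span of the basis elements with $z<x$. Put $\Delta_x=P_x/K_x$, which has basis $\{[y,x,x]:y\ge x\}$.

We have $K_e=0$, and $K_x(1)\cong P_e$ if $\ell(x)=1$. Any other $x$ covers two elements $p$ and $r$. Since $z\le p,r$ is equivalent to $z<r$, there is an exact sequence
$$0\to P_p\to K_x(1)\to\Delta_r\to0 .$$
By (a), (b) and induction on $\ell(x)$, every $\Delta_x$ is linear.

**Step 2.** If $p$ covers $x$, precomposition with $x\to p$ sends $[y,p,p]$ to $[y,x,x]$. For $z<p$, it sends $[y,z,p]$ to a map $M_x\to M_y$ of degree greater than $\ell(y)-\ell(x)$, which lies in $K_x$ by Lemma 2. It therefore embeds $\Delta_p(-1)$ in $\Delta_x$ as the span of the basis elements with $y\ge p$. The sum $J_x$ of these submodules is the span of the basis elements with $y>x$, so $\Delta_x/J_x=L_x$.

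We have $J_{w_0}=0$, and $J_x(1)\cong\Delta_{w_0}$ if $\ell(x)=m-1$. Any other $x$ is covered by two elements $p$ and $r$. Since $y\ge p,r$ is equivalent to $y>r$, there is an exact sequence
$$0\to\Delta_p\to J_x(1)\to L_r\to0 .$$
By (a), (b) and descending induction on $\ell(x)$, every $L_x$ is linear. Hence $\mathcal A$ is Koszul. ∎

## 4. Self-duality

Put $x'=x^{-1}w_0$. This bijection of $W$ exchanges $e$ and $w_0$, and for the other elements
$$\ell(x')=m-\ell(x),\qquad\sigma(x')=(-1)^{\ell(x)}\sigma(x).$$
It induces a bijection $\gamma\mapsto\gamma'$ on the paths of $Q$, exchanging upward and downward arrows. Give each arrow the nonzero weight
$$c(x\to p)=n_{\ell(p)}\,\sigma(\min(x,p)),$$
where
$$n_0=1,\qquad n_j=\frac1{\sin(j\pi/m)}\quad(0<j<m),\qquad n_m=(-1)^m .$$
Extend $c$ multiplicatively to paths.

**Lemma 3.** *In $\mathcal A_2\otimes_{\mathbb R}\mathcal A_2$ we have $\sum_\gamma c(\gamma)\,\gamma\otimes\gamma'=0$, where $\gamma$ runs over the paths of length two.*

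*Proof.* Fix $x$ and $y$, and let $S$ be the sum over the paths $\gamma=(x\to p\to y)$. We show that $S=0$.

If $|\ell(x)-\ell(y)|=2$, there are two choices of $p$. By (3) they give the same element $\gamma\otimes\gamma'$. Their weights are opposite because of the factor $\sigma(p)$, so $S=0$.

If $x=y\in\{e,w_0\}$, one tensor factor is a degree-two endomorphism of $M_e=\mathbb R$, so again $S=0$.

It remains to treat $\ell(x)=\ell(y)=k$ with $0<k<m$. Every element of $\mathbb CT$ then defines maps $M_x\to M_y$ and $M_{x'}\to M_{y'}$. This gives a linear map
$$\rho\colon\mathbb C\otimes_{\mathbb R}\mathbb C\to\operatorname{Hom}(M_x,M_y)\otimes_{\mathbb R}\operatorname{Hom}(M_{x'},M_{y'}),\qquad\alpha\otimes\beta\mapsto\alpha T\otimes\beta T .$$
We compute in the commutative ring $\mathbb C\otimes_{\mathbb R}\mathbb C$.

Write $f_p=u_pT^{\ell(p)}$, so that $|u_p|=1$ and $u_e=u_{w_0}=i$. If $0<j=\ell(p)<m$, then
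$$u_p=\cos j\theta+i\sigma(p)\sin j\theta,\qquad u_{p'}=\sin j\theta+(-1)^ji\sigma(p)\cos j\theta. \tag{4}$$
On summing over $\sigma(p)=\pm1$ the cross terms cancel, and we obtain
$$\Omega_j:=n_j\sum_{\ell(p)=j}u_p\otimes\bar u_{p'}=\begin{cases}1\otimes1-(-1)^j\,i\otimes i&\text{if }0<j<m,\\ -(-1)^j\,i\otimes i&\text{if }j\in\{0,m\}.\end{cases}$$
Conjugating both factors shows that $\Omega_j$ also equals $n_j\sum_{\ell(p)=j}\bar u_p\otimes u_{p'}$.

By (3), the terms of $S$ are as follows.

- If $\ell(p)=k+1$, then $\gamma\otimes\gamma'=\rho(u_p\bar u_x\otimes u_{y'}\bar u_{p'})$ and $c(\gamma)=n_kn_{k+1}\sigma(x)\sigma(y)$.
- If $\ell(p)=k-1$, then $\gamma\otimes\gamma'=\rho(u_y\bar u_p\otimes u_{p'}\bar u_{x'})$ and $c(\gamma)=n_kn_{k-1}$.

Hence
$$S=n_k\,\rho\Big(\sigma(x)\sigma(y)\,(\bar u_x\otimes u_{y'})\,\Omega_{k+1}+(u_y\otimes\bar u_{x'})\,\Omega_{k-1}\Big). \tag{5}$$

In (5) we may replace both $\Omega_{k+1}$ and $\Omega_{k-1}$ by
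$$\Omega=1\otimes1+(-1)^k\,i\otimes i .$$
Only $\Omega_0$ and $\Omega_m$ need a comment. If $k=1$, replacing $\Omega_0$ adds $u_y\otimes\bar u_{x'}$, which $\rho$ kills because $u_yT=f_y$ is zero in $M_y$. If $k=m-1$, replacing $\Omega_m$ adds $\pm\bar u_x\otimes u_{y'}$, which $\rho$ kills because $u_{y'}T=f_{y'}$ is zero in $M_{y'}$.

Multiplying out gives $(-1)^k(1\otimes i)\,\Omega=-(i\otimes1)\,\Omega$. By (4), it follows that
$$(1\otimes u_{y'})\,\Omega=(-i\sigma(y)u_y\otimes1)\,\Omega,\qquad(1\otimes\bar u_{x'})\,\Omega=(i\sigma(x)\bar u_x\otimes1)\,\Omega .$$
So the two terms inside $\rho$ in (5) become
$$(-i\sigma(x)\bar u_xu_y\otimes1)\,\Omega\qquad\text{and}\qquad(i\sigma(x)\bar u_xu_y\otimes1)\,\Omega,$$
and they cancel. ∎

**End of the proof of the theorem.** By Section 3 and (K), we have $\mathcal A=\mathbb RQ/(N)$ and $E(\mathcal A)\cong\mathbb RQ/(N^\perp)$, where $N$ is the kernel of the surjection $\mathbb RQ_2\to\mathcal A_2$. The rule $\Theta(\gamma)=c(\gamma)\gamma'$ defines a graded automorphism of $\mathbb RQ$. We claim that $\Theta(N^\perp)=N$.

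The space $N^\perp$ consists of the elements $\sum_\gamma\lambda(\gamma)\gamma$, where $\lambda$ is a linear form on $\mathcal A_2$. Applying $\lambda\otimes\mathrm{id}$ to Lemma 3 shows that $\sum_\gamma\lambda(\gamma)c(\gamma)\gamma'$ vanishes in $\mathcal A_2$. Thus $\Theta(N^\perp)\subseteq N$.

Let $d$ be the number of down-up paths of length two. The bijection $\gamma\mapsto\gamma'$ shows that there are also $d$ up-down paths. Let $d_1$ be the number of ordered pairs $(x,y)$ with $|\ell(x)-\ell(y)|=2$. Each such pair is joined by two paths of length two, so $\dim\mathbb RQ_2=2d+2d_1$. By Lemma 2, $\dim\mathcal A_2=d+d_1$. Hence $\dim N=\dim N^\perp$, which proves the claim. Therefore $\Theta$ induces an isomorphism
$$E(\mathcal A)\cong\mathcal A .$$

Finally, reversing paths gives $\mathcal A\cong\mathcal A^{\mathrm{op}}$. Indeed, label the arrows by the multipliers in (3). If a combination of paths from $x$ to $y$ has total label $g\in D$, then its reverse has total label $gf_x/f_y\in D$. The first vanishes in $\mathcal A$ exactly when $g\in f_yD$, and the second exactly when $gf_x/f_y\in f_xD$. These conditions are equivalent. Consequently
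$$\mathcal A^!\cong E(\mathcal A)^{\mathrm{op}}\cong\mathcal A^{\mathrm{op}}\cong\mathcal A .\qquad∎$$

## References

[BGS] A. Beilinson, V. Ginzburg, W. Soergel, *Koszul duality patterns in representation theory*, J. Amer. Math. Soc. 9 (1996), 473–527.

[CTV] A. Conca, N. V. Trung, G. Valla, *Koszul property for points in projective spaces*, Math. Scand. 89 (2001), 201–216.

[Ma] S. Makisumi, *Modular Koszul duality for Soergel bimodules*, arXiv:1703.01576.

[Pi] D. Piontkovski, *Noncommutative Koszul filtrations*, arXiv:math/0301233.

[Ri] S. Riche, *La théorie de Hodge des bimodules de Soergel (d'après Soergel et Elias–Williamson)*, Séminaire Bourbaki, exposé 1139, Astérisque 414 (2019); arXiv:1711.02464.

[RV] S. Riche, C. Vay, *Koszul duality for Coxeter groups*, Ann. Represent. Theory 1 (2024), 335–374.

[Sar] A. Sartori, *A diagram algebra for Soergel modules corresponding to smooth Schubert varieties*, arXiv:1311.6968.

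[Sau] M. Sauerwein, *Koszul duality and Soergel bimodules for dihedral groups*, Trans. Amer. Math. Soc. 370 (2018), 1251–1283; arXiv:1504.06545.

[So90] W. Soergel, *Kategorie $\mathcal O$, perverse Garben und Moduln über den Koinvarianten zur Weylgruppe*, J. Amer. Math. Soc. 3 (1990), 421–445.

[So07] W. Soergel, *Kazhdan–Lusztig-Polynome und unzerlegbare Bimoduln über Polynomringen*, J. Inst. Math. Jussieu 6 (2007), 501–525.
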